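\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Obs}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\q}{\mathfrak q}

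\title[Sharp geometric conditions for fractional Shubin equations]{Sharp geometric conditions for the null-controllability of fractional Shubin evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the null-controllability of the evolution equations associated with the operators $((-\Delta)^m+|x|^{2k})^s$ on $\R^n$, for $\frac1{2m}<s\le\frac1{2k}+\frac1{2m}$. On the real line, we give a necessary and sufficient geometric condition for an arbitrary measurable set to be a control support in every positive time. We also characterize null-controllability in some time, below the critical index and for the harmonic heat equation. In dimension $n\ge2$, we consider sets of measure at least $e^{-|x|^a}$ at scale $|x|^\delta$. Up to an arbitrarily small random perturbation of the set, we show that the sharp conditions are $a<2ks$ and $\delta+\frac{n-1}na<2ks-\frac km$. In every dimension, these results produce control supports on which the spectral inequality required by the Lebeau-Robbiano strategy is false.
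\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the geometry of the measurable sets $\omega\subset\R^n$ from which one can steer to zero the solutions of
\begin{equation}\label{E}\tag{$E_{s,k,m}$}
\left\{\begin{aligned}
&\partial_tf(t,x)+H_{k,m}^sf(t,x)=h(t,x)\one_\omega(x),\quad t>0,\ x\in\R^n,\\
&f(0,\cdot)=f_0\in L^2(\R^n),
\end{aligned}\right.
\end{equation}
where $k,m\ge1$ are integers, $s>0$, and $H_{k,m}=(-\Delta)^m+|x|^{2k}$ is the anisotropic Shubin operator. The model case $k=m=s=1$ is the harmonic heat equation.

For the heat equation without potential, the answer is known. By \cite{EV,WWZZ}, the control supports are exactly the thick sets, and null-controllability is equivalent to a spectral inequality. With a confining potential, a long series of works has produced weaker and weaker \textit{sufficient} conditions. Thick sets, and then sets with growing holes, were treated for the harmonic oscillator in \cite{BJP,MPS}. Alphonse \cite{Al} proved quantitative Agmon estimates for $H_{k,m}$ and deduced that thick sets are control supports when $2sm>1$. He also identified the critical index
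$$s_{cr}=\frac1{2k}+\frac1{2m},$$
and asked how the decay of the solutions can be used to go beyond thickness. Martin \cite{Ma} showed that every set of positive measure is a control support when $s>s_{cr}$. We therefore work in the range
\begin{equation}\label{range}
\frac1{2m}<s\le s_{cr},\qquad\text{and we set}\qquad p=2ks,\quad \delta_*=2ks-\frac km\in(0,1].
\end{equation}
Sets of decaying density were introduced by Dicke, Seelmann and Veseli\'c \cite{DSV1}. Extending their result, Alphonse and Seelmann \cite{AS} obtained null-controllability from the sets satisfying
\begin{equation}\label{thick}
\exists C_0\ge1,\ \forall x\in\R^n,\quad\Leb\big(\omega\cap B(x,C_0\langle x\rangle^\delta)\big)\ge e^{-C_0\langle x\rangle^a},
\end{equation}
provided that
\begin{equation}\label{old}
\delta+a<\delta_*.
\end{equation}
Related results for Schr\"odinger operators with less regular potentials are in \cite{DSV2,ZZ,Wa,Zh,MZ}. Much less is known about \textit{necessary} conditions, as pointed out in \cite{Wa}. The basic result is due to Miller \cite{Mi}: the harmonic heat equation is never null-controllable from a half-space. To our knowledge, no characterization of the control supports is available for any equation in the range \eqref{range}, even on the real line. This contrasts with the corresponding one-dimensional Schr\"odinger equations, see \cite{WaY} and the references therein.

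All these positive results rest on spectral inequalities and on the Lebeau-Robbiano strategy \cite{LR}. We show that this approach does not reach the true thresholds, and we determine them. On the one hand, when $n=1$, we prove that \eqref{E} is null-controllable from $\omega$ in every positive time \textit{if and only if}, for every $\eps>0$,
$$\Leb\big(\omega\cap[y-\eps|y|^{\delta_*},y+\eps|y|^{\delta_*}]\big)\ge e^{-\eps|y|^{p}}\quad\text{for $|y|$ large enough}.$$
In particular, the size of the holes and the decay of the density do not compete, contrary to what \eqref{old} suggests. On the other hand, when $n\ge2$, we prove that \eqref{old} has to be replaced by
$$a<p\qquad\text{and}\qquad\delta+\frac{n-1}n\,a<\delta_*.$$
These conditions are sufficient for almost every small perturbation of any set satisfying \eqref{thick}, and neither of them can be improved.

The one-dimensional result comes from a Bezout identity in a half-plane. It expresses the value of an eigenfunction at a point in terms of its restriction to $\omega$, holomorphically with respect to the eigenvalue. In higher dimensions, we first treat a configuration of points lying on parallel hyperplanes, where the equation provides the missing normal derivatives. We then transfer this estimate to random configurations through the analyticity of determinants.

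\subsubsection*{Outline of the work}
The results are stated in Section \ref{results}. They are proved in Section \ref{line} for $n=1$ and in Section \ref{high} for $n\ge2$. These proofs use Agmon estimates, established in Section \ref{agmon}, and a pointwise observability estimate, established in Section \ref{pointwise}. Section \ref{appendix} is an Appendix on Remez inequalities and on the Bezout equation.

\subsubsection*{Notations}
\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*,itemsep=2pt,topsep=2pt]
\item We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\Leb$ for the Lebesgue measure. For a function on $\R^n$, $\|\cdot\|$ is the norm of $L^2(\R^n)$.
\item The operator under consideration is denoted by $H$. We fix a Hilbert basis $(\psi_j)_{j\ge0}$ of eigenfunctions, with eigenvalues $0<\lambda_0\le\lambda_1\le\cdots$. The space spanned by the $\psi_j$ with $\lambda_j\le\lambda$ is $\E_\lambda$, and $\E_\infty=\bigcup_\lambda\E_\lambda$.
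\item We set $\alpha=1/(2sm)\in(0,1)$. Then $\delta_*=(1-\alpha)p$ and $p\le1+k/m$, with equality if and only if $s=s_{cr}$, that is, $\delta_*=1$.
\item The letters $c,C$ denote positive constants which may change from line to line.
\end{enumerate}

\section{Statement of the main results}\label{results}

Assumption \eqref{range} is in force in the whole paper.

\begin{dfn}
The equation \eqref{E} is \textit{null-controllable} from $\omega$ in time $T>0$ when every $f_0\in L^2(\R^n)$ admits a control $h\in L^2((0,T)\times\omega)$ for which the mild solution vanishes at time $T$. The infimum of such times is denoted by $T_*(\omega)\in[0,+\infty]$.
\end{dfn}

\subsection{Characterization of the control supports on the real line}\label{results1}

When $n=1$, our proofs use no regularity of the potential. We therefore allow $k>0$ to be any real number, and we replace $H_{k,m}$ in \eqref{E} by
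\begin{equation}\label{HV}
H=(-\partial_x^2)^m+V(x),\qquad c_V|x|^{2k}\le V(x)\le C_V\langle x\rangle^{2k},
\end{equation}
where $V$ is measurable and $c_V,C_V>0$. This operator is defined by the quadratic form $\q(f)=\|f^{(m)}\|^2+\|V^{1/2}f\|^2$. It is positive and has compact resolvent.

\begin{dfn}
Given a measurable set $\omega\subset\R$, we denote by $\tau(\omega)\in[0,+\infty]$ the infimum of the numbers $\eps>0$ such that, for all $y\in\R$ with $|y|$ large enough,
\begin{equation}\label{tau}
\Leb\big(\omega\cap[y-\eps|y|^{\delta_*},y+\eps|y|^{\delta_*}]\big)\ge e^{-\eps|y|^p}.
\end{equation}
\end{dfn}

Notice that \eqref{tau} becomes weaker when $\eps$ increases.

\begin{thm}\label{T1}
Let $H$ be as in \eqref{HV} and let $\omega\subset\R$ be measurable. The equation \eqref{E} is null-controllable from $\omega$ in every positive time if and only if $\tau(\omega)=0$. More precisely, there exist $c,C,\eps_0>0$, depending only on $H$ and $s$, such that
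\begin{enumerate}[label=$(\roman*)$]
\item $T_*(\omega)\ge c\,\tau(\omega)$;
\item $T_*(\omega)\le C\,\tau(\omega)$ if $s<s_{cr}$, or if $s=s_{cr}$ and $\tau(\omega)<\eps_0$.
\end{enumerate}
\end{thm}

When $s<s_{cr}$, the minimal time is thus comparable to $\tau(\omega)$ for every measurable set, and null-controllability holds in some time if and only if $\tau(\omega)<+\infty$. For the sets \eqref{thick}, Theorem \ref{T1} replaces \eqref{old} by the two independent conditions $\delta<\delta_*$ and $a<p$. For instance, for the heat equation ($m=s=1$, $0<k\le1$) and $\delta=0$, the known ranges were $a<k/2$ in \cite{Wa} and $a<k$ in \cite{ZZ,Zh}, under regularity assumptions on $V$. The sharp range is $a<2k$.

When $s=s_{cr}$, every set of positive measure satisfies $\tau(\omega)\le1$, so that $\tau$ cannot tell whether the minimal time is finite. We settle this second question for the harmonic oscillator. Given $\theta>0$ and $Q>1$, consider the property
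\begin{equation}\label{P}\tag{$P_{\theta,Q}$}
\int_{\omega\cap[R,QR]}e^{\theta x^2}\dd x\ge1\quad\text{and}\quad\int_{\omega\cap[-QR,-R]}e^{\theta x^2}\dd x\ge1\quad\text{for all large $R$}.
\end{equation}

\begin{thm}\label{T2}
Let $n=k=m=s=1$, $V(x)=x^2$, and let $\omega\subset\R$ be measurable. The harmonic heat equation is null-controllable from $\omega$
\begin{enumerate}[label=$(\roman*)$]
\item in every positive time if and only if \eqref{P} holds for all $\theta>0$ and all $Q>1$;
\item in some positive time if and only if \eqref{P} holds for some $\theta\in(0,1)$ and some $Q>1$.
\end{enumerate}
\end{thm}

For example, the set $\bigcup_{j\in\Z}[j,j+e^{-\theta|j|^a}]$ has minimal time zero when $a<2$, whereas \cite{DSV1} requires $a<1$. When $a=2$, its minimal time is positive and finite if $0<\theta<1$, and infinite if $\theta\ge1$. The set $\{x:2^j\le|x|\le2^j+1\text{ for some }j\ge0\}$ also has a positive and finite minimal time.

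\subsection{The sharp threshold in higher dimensions}

We now return to $H=H_{k,m}$, with integers $k,m\ge1$. Let $0\le\delta<1$ and $a>0$.

\begin{dfn}
A measurable set $\omega\subset\R^n$ is \textit{$(\delta,a)$-thick} if it satisfies \eqref{thick}. It is \textit{$(\delta,a)$-sparse} if there are points $x_j\in\R^n$ and a constant $C_0\ge1$ such that
$$\omega\subset\bigcup_jB\big(x_j,C_0e^{-\langle x_j\rangle^a/C_0}\big)\quad\text{and}\quad\forall R\ge1,\quad\#\{j:|x_j|\le R\}\le C_0R^{n(1-\delta)}.$$
\end{dfn}

The standard examples have both properties. One can take the union of the balls $B(x,e^{-\langle x\rangle^a})$ over the points $x\in2^{i\delta}\Z^n$ with $2^i\le|x|<2^{i+1}$, and over $i\ge0$.

\begin{dfn}
Let $\mathcal Q_j=j+[-\frac12,\frac12)^n$ for $j\in\Z^n$. Let $0<\eps_j\le1$ satisfy $\eps_j\ge\eps\langle j\rangle^{-M}$ for some $\eps,M>0$. A \textit{random perturbation} of $\omega$ is a set
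$$\omega_X=\bigcup_{j\in\Z^n}\big(X_j+(\omega\cap\mathcal Q_j)\big),$$
where the $X_j$ are independent and $X_j$ is uniformly distributed in $[-\eps_j,\eps_j]^n$.
\end{dfn}

The displacements may be as small as one wishes, and may tend to zero like any power of $|j|$. A random perturbation of a $(\delta,a)$-sparse set is still $(\delta,a)$-sparse.

\begin{thm}\label{T3}
Let $n\ge2$ and $H=H_{k,m}$.
\begin{enumerate}[label=$(\roman*)$]
\item Assume that $a<p$ and $\delta+\frac{n-1}na<\delta_*$. If $\omega$ is $(\delta,a)$-thick and $\omega_X$ is a random perturbation of $\omega$, then, almost surely, \eqref{E} is null-controllable from $\omega_X$ in every positive time.
\item Assume that $a>p$ or $\delta+\frac{n-1}na>\delta_*$. If $\omega$ is $(\delta,a)$-sparse, then \eqref{E} is not null-controllable from $\omega$ in any time.
\end{enumerate}
\end{thm}

For the harmonic heat equation and the set $\bigcup_{j\in\Z^n}B(j+X_j,e^{-\langle j\rangle^a})$, the critical exponent is therefore $a=2$ when $n=1$, and $a=n/(n-1)$ when $n\ge2$.

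Part $(ii)$ is deterministic. Letting $n\to+\infty$, it shows that \eqref{old} is, up to the equality case, the best condition which does not depend on the dimension. Taking $\delta$ close to $\delta_*$ and $a$ close to $p$, it also shows that the criterion of Theorem \ref{T1} is not sufficient in any dimension $n\ge2$. In fact the shape of $\omega$ then matters, and not only its local measure, see Remark \ref{slabs}.

The Lebeau-Robbiano strategy requires a spectral inequality $\|f\|\le Ce^{C\lambda^{s'}}\|f\|_{L^2(\omega)}$ on $\E_\lambda$, with $s'<s$. This inequality breaks down beyond \eqref{old}.

\begin{prop}\label{nospec}
Let $n\ge1$, $H=H_{k,m}$ and $\delta+a>\delta_*$. If $\omega$ is $(\delta,a)$-sparse, there exists $c>0$ such that, for all large $\lambda$, some nonzero $f\in\E_\lambda$ satisfies
$$\|f\|_{L^2(\omega)}\le e^{-c\lambda^s\sqrt{\log\lambda}}\,\|f\|.$$
\end{prop}

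Hence, in every dimension, null-controllability in every positive time does not imply the spectral inequality, unlike for the free heat equation \cite{WWZZ}. This possibility was left open in \cite{DSV1}.

Let us also say what is not proved here. We do not know whether the random perturbation can be removed from Theorem \ref{T3} $(i)$, and we do not treat the equality cases in that theorem. When $n=1$ and $s=s_{cr}$, we characterize the finiteness of $T_*(\omega)$ only for the harmonic oscillator. The regime $2sm\le1$ is not addressed.

\section{Null-controllability on the real line}\label{line}

We start with a reduction which is valid in every dimension. By duality, see \cite{Co} (Theorem 2.44), null-controllability in time $T$ is equivalent to the observability estimate
\begin{equation}\label{obs}
\exists C>0,\ \forall g\in L^2(\R^n),\quad\|e^{-TH^s}g\|^2\le C\int_0^T\|e^{-tH^s}g\|_{L^2(\omega)}^2\dd t.
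\end{equation}
It is more convenient to observe during all positive times. Set $\zeta_0=\frac12\min(1,\lambda_0^s)$ and
$$\Obs(g)=\bigg(\int_0^{+\infty}e^{2\zeta_0t}\|e^{-tH^s}g\|^2_{L^2(\omega)}\dd t\bigg)^{1/2}.$$
This seminorm satisfies $\Obs(g)\le C\|g\|$ and $\Obs(e^{-tH^s}g)\le\Obs(g)$ for $t\ge0$. Working first on an infinite time interval is a classical feature of the moment method \cite{FR}, and was also used recently in \cite{KL}. We come back to finite times by a compactness-uniqueness argument.

\begin{lem}\label{infinite}
Let $T_0>0$. If $\|e^{-T_0H^s}g\|\le C\Obs(g)$ for all $g\in\E_\infty$, then $T_*(\omega)\le T_0$.
\end{lem}

\begin{proof}
The assumption extends to $L^2(\R^n)$ by density. Let $T>T_0$. Every solution $u(t)=e^{-tH^s}g$ then satisfies
\begin{equation}\label{relaxed}
\|u(T_0)\|^2\le C\int_0^T\|u(t)\|^2_{L^2(\omega)}\dd t+C\|u(T)\|^2.
\end{equation}
Suppose that \eqref{obs} fails. As $\|u(T)\|\le\|u(T_0)\|$, there are solutions $u_i$ with $\|u_i(T_0)\|=1$ for which the integral in \eqref{relaxed} tends to zero. Up to a subsequence, $u_i(T_0)$ converges weakly to some $f$. For $t>0$, the operator $e^{-tH^s}$ is compact, so $u_i(T_0+t)\to e^{-tH^s}f$ in norm. Thus $f\ne0$ by \eqref{relaxed}, while $\one_\omega e^{-tH^s}f=0$ for $0<t<T-T_0$. By analyticity, this holds for all $t>0$. Hence $\Obs(f)=0$, so $e^{-T_0H^s}f=0$ and $f=0$, a contradiction.
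\end{proof}

In the rest of this section, $n=1$ and $H$ is given by \eqref{HV}. The heart of the proof is the following pointwise estimate, established in Section \ref{pointwise}. Its key feature is that the dependence on the measure $\sigma$ is polynomial.

\begin{prop}\label{key}
There exist $C_1>0$ and an integer $N\ge1$, depending only on $m$ and $s$, with the following property. Let $y\in\R$, $L,\kappa\ge1$ and $0<\sigma\le1$. Assume that $V\le\kappa^{2m}$ on $[y-L,y+L]$, and that
$$\Leb(\omega\cap[y-L,y])\ge\sigma,\qquad\Leb(\omega\cap[y,y+L])\ge\sigma.$$
Then, for all $t>0$ and $g\in\E_\infty$,
$$\big|\big((1+H^s)^{-N}e^{-tH^s}g\big)(y)\big|\le\frac{C_t}{\sigma^{C_1}}\exp\Big(C_1\kappa L+C_1\big(Lt^{-\alpha}\big)^{\frac1{1-\alpha}}\Big)\Obs(g),$$
where $C_t$ depends only on $m,s,\zeta_0$ and $t$.
\end{prop}

We also need two decay estimates for the semigroup, proved in Section \ref{agmon}.

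\begin{prop}\label{decay}
There exist $c,C>0$ such that, for all $t>0$, the following holds.
\begin{enumerate}[label=$(\roman*)$]
\item For all $R\ge1$, $\|e^{-tH^s}\one_{|x|\ge R}\|_{\mathcal L(L^2)}\le e^{-ctR^p}+Ce^{-cR^{1+k/m}}$.
\item If $2\le\varrho\le|y|/2$ and $g\in L^2(\R)$ is supported in $[y-1,y+1]$, then
$$\|e^{-tH^s}g\|_{L^2(|x-y|\ge\varrho)}\le C\log(2+1/t)\,e^{-c\varrho|y|^{k/m}}\|g\|.$$
\end{enumerate}
\end{prop}

\subsection{Upper bound for the minimal time}

Let us prove Theorem \ref{T1} $(ii)$. Let $\eps>\tau(\omega)$, with $\eps\le1/4$ if $s=s_{cr}$. For $|y|$ large, the length $L=4\eps|y|^{\delta_*}$ satisfies $1\le L\le|y|$. Applying \eqref{tau} at the two points $y\pm L/2$, we see that the assumptions of Proposition \ref{key} hold with
$$\sigma=e^{-2^p\eps|y|^p},\qquad\kappa=C|y|^{k/m}.$$
We choose $t=\eps$. Both $\kappa L$ and $(Lt^{-\alpha})^{1/(1-\alpha)}$ are then constant multiples of $\eps|y|^p$. The remaining values of $y$ form a bounded set, on which Proposition \ref{key} applies with fixed $L,\kappa,\sigma$. Consequently, for $g\in\E_\infty$, the function $w=(1+H^s)^{-N}e^{-\eps H^s}g$ satisfies
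$$\forall y\in\R,\quad|w(y)|\le C_{\omega,\eps}\,e^{C_2\eps|y|^p}\Obs(g),$$
where $C_2$ depends only on $H$ and $s$. Decomposing $w$ on the sets $\{j\le|x|<j+1\}$ and using Proposition \ref{decay} $(i)$, we get
$$\|e^{-tH^s}w\|\le C_{\omega,\eps}\bigg(1+\sum_{j\ge1}\big(e^{-ctj^p}+e^{-cj^{1+k/m}}\big)e^{C_2\eps(j+1)^p}\bigg)\Obs(g).$$
Take $t=2C_2\eps/c$. The series converges if $s<s_{cr}$, since $p<1+k/m$. It also converges if $s=s_{cr}$ and $\eps\le\eps_0:=\min(1/4,c/(2C_2))$. As $(1+H^s)^Ne^{-\eps H^s}$ is bounded, we obtain $\|e^{-(t+2\eps)H^s}g\|\le C_{\omega,\eps}\Obs(g)$. Lemma \ref{infinite} gives $T_*(\omega)\le(2+2C_2/c)\eps$, and we let $\eps$ decrease to $\tau(\omega)$.

\subsection{Lower bound for the minimal time}

Let us prove Theorem \ref{T1} $(i)$. Assume that \eqref{obs} holds and let $0<\eps<\tau(\omega)$. The set $\omega$ has positive measure, so $\eps<\tau(\omega)\le1$ when $\delta_*=1$. In all cases, $\varrho=\frac12\eps|y|^{\delta_*}$ therefore satisfies $2\le\varrho\le|y|/2$ for $|y|$ large. There are points $y$, with $|y|$ arbitrarily large, at which \eqref{tau} fails.

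Fix $g_0\in C_0^\infty(-1,1)$ with $\|g_0\|=1$. For such a point $y$, let $g=g_0(\cdot-y)$ and $u(t)=e^{-tH^s}g$. We have $\q(g)\le C|y|^{2k}$. By Chebyshev's inequality, the projection of $g$ on $\E_{2\q(g)}$ has squared norm at least $1/2$, whence
$$\|u(T)\|^2\ge\tfrac12e^{-CT|y|^p}.$$
By the Sobolev embedding, $\|u(t)\|_{L^\infty}^2\le C\q(u(t))\le C\q(g)$. We use this bound on $\omega\cap[y-\varrho,y+\varrho]$, which has measure less than $e^{-\eps|y|^p}$, and Proposition \ref{decay} $(ii)$ on the rest of $\omega$. Then \eqref{obs} gives
$$e^{-CT|y|^p}\le C_{\omega,T}\big(|y|^{2k}e^{-\eps|y|^p}+e^{-c\eps|y|^p}\big).$$
Letting $|y|\to+\infty$, we find $CT\ge\min(1,c)\eps$. Theorem \ref{T1} is proved.

\subsection{The harmonic oscillator}

We now prove Theorem \ref{T2}, where $p=2$ and $\delta_*=1$. Since $e^{\theta R^2}\le e^{\theta x^2}\le e^{\theta Q^2R^2}$ when $R\le|x|\le QR$, the condition in part $(i)$ is a reformulation of $\tau(\omega)=0$. It remains to prove part $(ii)$.

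\subsubsection*{Necessity}
Assume \eqref{obs}. Let $z>0$ be large and $z_t=ze^{2(T-t)}$. The function $u(t,x)=\exp(-t-x^2/2+2xz_t-z_t^2)$ solves $\partial_tu+Hu=0$, and
$$e^{2t}|u(t,x)|^2=e^{2z_t^2-(x-2z_t)^2}=e^{x^2-2(x-z_t)^2}.$$
By the first expression, $\|u(T)\|^2=\sqrt\pi e^{2z^2-2T}$, and the integral of $|u(t)|^2$ outside $[z/2,4z_0]$ is bounded uniformly in $z$ and $t\in[0,T]$. By the second one, $|u|^2\le e^{x^2}$. Set $R=z/2$, $Q=8e^{2T}$ and $\theta=1-4/Q^2$. We obtain
$$e^{2z^2}\le C+C\int_{\omega\cap[R,QR]}e^{x^2}\dd x\le C+Ce^{z^2}\int_{\omega\cap[R,QR]}e^{\theta x^2}\dd x.$$
The same argument applies to $u(t,-x)$, and \eqref{P} follows.

\subsubsection*{Sufficiency}
Assume \eqref{P} with $0<\theta<1$. Let $g\in\E_\infty$ with $\Obs(g)\le1$, and set $u(t)=e^{-tH}g$ and $v(t)=(1+H)^{-N}u(t)$. For $|y|$ large, Proposition \ref{key} applies with $L=Q|y|$, $\kappa=(Q+1)|y|$ and $\sigma=e^{-Q^2y^2}$. Treating bounded $y$ as before, we get $C_3>0$, independent of $g$, such that
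\begin{equation}\label{crude}
\forall t\ge1,\ \forall y\in\R,\quad|v(t,y)|\le C_3e^{C_3y^2}.
\end{equation}
Here the proposition is used at time $1$, with the datum $u(t-1)$.

We improve the exponent by the maximum principle. Let $U(x)=\|u(\cdot,x)\|_{L^2(0,+\infty)}$. By the Cauchy-Schwarz inequality, for all $t\ge0$,
$$|v(t,x)|=\bigg|\int_0^{+\infty}\frac{r^{N-1}e^{-r}}{(N-1)!}\,u(t+r,x)\dd r\bigg|\le U(x).$$
Let $y>0$ be large. Since $\int_\omega U^2\le1$, property \eqref{P} provides points $x_-\in[y/Q,y]$ and $x_+\in[y,Qy]$ such that $U(x_\pm)\le2e^{\theta x_\pm^2/2}$. Consider
$$W(t,x)=2e^{\theta x^2/2}+C_3e^{C_3x_+^2-(t-1)x_-^2}.$$
As $He^{\theta x^2/2}=((1-\theta^2)x^2-\theta)e^{\theta x^2/2}$, we have $(\partial_t+H)W\ge0$ on $[1,+\infty)\times[x_-,x_+]$. Moreover $|v|\le W$ on the parabolic boundary of this set, and hence everywhere on it. At time $T_1=1+C_3Q^4$, this gives
$$|v(T_1,y)|\le Ce^{\theta y^2/2}.$$
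The same bound holds for large negative $y$ by the same argument, and for bounded $y$ by \eqref{crude}.

By Mehler's formula, the kernel of $e^{-tH}$ is positive and maps $e^{\theta x^2/2}$ to a multiple of $\exp(\tanh(\artanh\theta-2t)x^2/2)$. This function is in $L^2(\R)$ for $t=\artanh\theta$. Thus $\|v(T_1+\artanh\theta)\|\le C$, and $\|u(T_1+\artanh\theta+1)\|\le C$. Lemma \ref{infinite} ends the proof of Theorem \ref{T2}.

\section{Null-controllability in higher dimensions}\label{high}

In this section $H=H_{k,m}$, so that $s\le s_{cr}\le1$. The parameter $\lambda$ is large, and the constants do not depend on it. We write
$$R=\lambda^{\frac1{2k}},\qquad K=\lambda^{\frac1{2m}}=R^{p-\delta_*},\qquad\text{so that}\quad\lambda^s=R^p\le RK.$$
The Weyl law, see \cite{BBR} (Chapter 2, Corollary 3.1), reads
\begin{equation}\label{weyl}
\dim\E_\lambda\sim c_{n,k,m}(RK)^n,\qquad c_{n,k,m}>0.
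\end{equation}
The next result is derived in Section \ref{agmon} from the Agmon estimates of \cite{Al}.

\begin{prop}\label{loc}
There exists $M_0\ge1$ with the following property. Let $\Pi$ be the Fourier multiplier $\one_{|\xi|\le M_0K}$. For all $f\in\E_\lambda$ with $\|f\|\le1$ and all $|\beta|\le RK/\log R$,
\begin{align}
&|\partial^\beta(f-\Pi f)(x+iy)|\le e^{-RK},&&x\in\R^n,\ |y|\le R,\label{B1}\\
&|\partial^\beta f(x+iy)|\le R^{C(1+|\beta|)}e^{M_0K|y|},&&x\in\R^n,\ |y|\le R,\label{B2}\\
&|\partial^\beta f(x)|\le e^{-RK},&&|x|\ge M_0R,\label{B3}\\
&\|f\|_{L^2(|x|\ge\varrho)}\le e^{-c\varrho^{1+k/m}},&&\varrho\ge M_0R.\label{B4}
\end{align}
\end{prop}

The factor $(n-1)/n$ in Theorem \ref{T3} comes from the following observation: the powers of $H$ replace the derivatives in one direction.

\begin{lem}\label{cauchy}
For all smooth functions $g$, all integers $\nu\ge0$ and all $x\in\R^n$,
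$$\max_{|\beta|\le\nu}|\partial^\beta g(x)|\le\big(C(\nu+\langle x\rangle)^{2k}\big)^\nu\max\big\{|\partial^\beta H^lg(x)|:\beta_n<2m,\ |\beta|+2ml\le\nu\big\}.$$
\end{lem}

\begin{proof}
Let $\mu_j$ be the maximum of $|\partial^\beta H^lg(x)|$ over $\beta_n\le j$ and $|\beta|+2ml\le\nu$. If $\beta_n=j\ge2m$, we substitute in $\partial^\beta H^lg$ the identity
$$\partial_n^{2m}=(-1)^m(H-|x|^{2k})-(\Delta^m-\partial_n^{2m}).$$
Leibniz' formula produces a bounded number of terms. Each of them enters the definition of $\mu_{j-1}$, and has a coefficient bounded by $C(\nu+\langle x\rangle)^{2k}$. Hence $\mu_j\le C(\nu+\langle x\rangle)^{2k}\mu_{j-1}$, and we iterate.
\end{proof}

\subsection{A substitute for the spectral inequality}

Observing a solution over time gives access to the powers of $H$ on $\omega$. This leads to the following criterion.

\begin{lem}\label{kalman}
Let $0<s'<s$. Assume that, for all large $\lambda$ of the form $2^i$ and all $f\in\E_\lambda$,
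\begin{equation}\label{K}
\|f\|\le e^{\lambda^{s'}}\max_{0\le l\le\lambda^{s'}}\|H^lf\|_{L^2(\omega)}.
\end{equation}
Then $T_*(\omega)=0$.
\end{lem}

\begin{proof}
For integers $l\ge1$, we have $H^{-l}=\Gamma(l/s)^{-1}\int_0^{+\infty}t^{l/s-1}e^{-tH^s}\dd t$. The Cauchy-Schwarz inequality gives $\|H^{-l}f\|_{L^2(\omega)}\le C^l\Obs(f)$. Let $J=\lfloor\lambda^{s'}\rfloor+1$. We apply \eqref{K} to $H^{-J}f$ and use $\|f\|\le\lambda^J\|H^{-J}f\|$. Fixing $s''\in(s',s)$, we obtain $\|f\|\le e^{\lambda^{s''}}\Obs(f)$ on $\E_\lambda$, for all large real $\lambda$.

We conclude with the telescoping argument of \cite{Mi2}. Let $u(t)=e^{-tH^s}g$. For $0\le t'<t$, splitting $u(t)$ along $\E_\lambda$ and its orthogonal complement gives
$$\|u(t)\|\le e^{\lambda^{s''}}\big(\Obs(g)+Ce^{-(t-t')\lambda^s}\|u(t')\|\big).$$
Let $T>0$. Set $b_j=2^jb_0$, $t_0=T$ and $t_{j+1}=t_j-4b_j^{1-s/s''}$. If $b_0$ is large enough, all the $t_j$ are positive, and the choice $\lambda^{s''}=b_j$ yields
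$$e^{-2b_j}\|u(t_j)\|\le e^{-b_j}\Obs(g)+e^{-2b_{j+1}}\|u(t_{j+1})\|.$$
Summing over $j$, we get $\|u(T)\|\le C_T\Obs(g)$, and Lemma \ref{infinite} applies.
\end{proof}

\subsection{A model configuration}\label{model}

Let $n\ge2$ and $0<a<p$. We fix $0<\eta<\min(\delta_*,p-a)$ and introduce the parameters
$$A=\lceil R^{\delta_*-\eta}\rceil,\quad\ell=AR^{-a},\quad J=\lceil8nM_0KA\rceil,\quad q=\lceil8nM_0K\ell\rceil,\quad r=\frac1{2\lceil\exp(R^{a+\eta/2})\rceil}.$$
Their orders of magnitude are
\begin{equation}\label{sizes}
J\asymp R^{p-\eta},\qquad q\asymp R^{p-\eta-a}\to+\infty,\qquad q\log(1/r)\asymp R^{p-\eta/2}.
\end{equation}
In particular $J\log R=o(RK)$. For $z\in\CC^n$ and $f\in\E_\lambda$, consider the vector
$$\mathcal T(z)f=\big(\partial^\beta H^lf(z)\big)_{|\beta|\le q,\ 0\le l\le J},$$
measured in the Euclidean norm. Finally, let
$$\mathcal G=\big\{x\in\ell\Z^{n-1}\times A\Z:|x|\le M_0R\big\}.$$

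\begin{lem}\label{grid}
For all $f\in\E_\lambda$, we have $\|f\|\le R^{CJ}\max_{x\in\mathcal G}|\mathcal T(x)f|$.
\end{lem}

\begin{proof}
We first record a sampling inequality. Let $g$ be a bounded function on $\R^d$ whose Fourier transform is supported in $\{|\xi|\le M_0K\}$. Bernstein's inequality states that $\|\partial^\beta g\|_{L^\infty}\le(M_0K)^{|\beta|}\|g\|_{L^\infty}$. Let $b>0$ and let $\nu\ge2edM_0Kb$ be an integer. In Taylor's formula at the nearest point of $b\Z^d$, the remainder of order $\nu$ is at most $(dM_0Kb)^\nu\|g\|_{L^\infty}/\nu!\le\frac12\|g\|_{L^\infty}$. Hence
\begin{equation}\label{sampling}
\|g\|_{L^\infty}\le2\sum_{|\beta|<\nu}b^{|\beta|}\sup_{b\Z^d}|\partial^\beta g|.
\end{equation}

Let $\|f\|=1$ and $\mu=\max_{x\in\mathcal G}|\mathcal T(x)f|+e^{-RK/2}$. For $l\le J$, we have $\|H^lf\|\le\lambda^J\le e^{RK/2}$. By \eqref{B1} and \eqref{B3},
$$|\partial^\beta\Pi H^lf|\le2\mu\quad\text{on }\ell\Z^{n-1}\times A\Z,\qquad|\beta|\le q,\ l\le J.$$
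For $j<2m$, we apply \eqref{sampling}, with $b=\ell$ and $\nu=q-2m$, to the restriction of $\partial_n^j\Pi H^lf$ to each hyperplane of $\R^{n-1}\times A\Z$. Using then Bernstein's inequality in the tangential variables, and \eqref{B1} again, we get
$$|\partial^\beta H^lf|\le R^{CJ}\mu\quad\text{on }\R^{n-1}\times A\Z,\qquad|\beta|\le J,\ \beta_n<2m,\ l\le J.$$
It follows that $|\partial_n^jf|\le R^{CJ}\mu$ on these hyperplanes for all $j\le J$. This is Lemma \ref{cauchy} when $|x|\le M_0R$, and \eqref{B3} otherwise. We finally apply \eqref{sampling} to $\Pi f$ in the variable $x_n$, with $b=A$ and $\nu=J$. In view of \eqref{B1}, this gives $\|f\|_{L^\infty}\le R^{CJ}\mu$. On the other hand, $\|f\|_{L^\infty}\ge R^{-C}$ by \eqref{B4}. Thus $\mu\ge R^{-CJ}$, and the term $e^{-RK/2}$ in $\mu$ is negligible.
\end{proof}

The vector $\mathcal T(x)f$ can be estimated from a very small set located near $x$.

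\begin{lem}\label{jets}
Let $C_4>0$ and $\gamma=e^{-C_4R^a}$. Let $x\in\R^n$ and let $S\subset x+[-r,r]^n$ have measure at least $\gamma(2r)^n$. Then, for all $f\in\E_\lambda$,
$$|\mathcal T(x)f|\le R^{CJ}\Big(r^{-q-n}\max_{l\le J}\|H^lf\|_{L^2(S)}+r^q\|f\|\Big).$$
\end{lem}

\begin{proof}
Let $\mathsf P$ be the Taylor polynomial of $H^lf$ at $x$, of degree $2q-1$. By \eqref{B2}, we have $|H^lf-\mathsf P|\le R^{CJ}r^{2q}\|f\|$ on the cube $x+[-r,r]^n$. Since $\gamma^{-q}\le e^{CJ}$, the Remez inequality \eqref{remez} shows that, on this cube,
$$|\mathsf P|\le R^{CJ}\big(r^{-n}\|H^lf\|_{L^2(S)}+r^{2q}\|f\|\big).$$
For $|\beta|\le q$, Markov's inequality for polynomials bounds $|\partial^\beta H^lf(x)|=|\partial^\beta\mathsf P(x)|$ by $(4q^2/r)^q$ times the supremum of $|\mathsf P|$ on the cube.
\end{proof}

\subsection{Random configurations}

In polynomial interpolation, one proves that generic points impose independent conditions by exhibiting one special configuration which does, see e.g. \cite{AH}. We need a quantitative form of this principle. A lower bound for a determinant gives a useless estimate for the smallest singular value, but a good one for half of the singular values. We therefore use several independent configurations, and halve repeatedly the dimension of the badly observed subspace.

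\begin{lem}\label{random}
Let $E$ be a finite-dimensional Hilbert space and let $\mathcal A:\CC^D\to\mathcal L(E,\CC^{D'})$ be entire. Let $x^*\in\R^D$, $G\ge1$ and $0<b_0\le b$. Assume that
$$\|\mathcal A(z)\|\le1\ \text{ if }|\Im z|_\infty\le8b,\qquad|\mathcal A(x^*)f|\ge e^{-G}\|f\|_E\ \text{ for all }f\in E.$$
Let $Y_1,\dots,Y_N$ be independent random vectors. Assume that each $Y_i$ is uniformly distributed in a product of intervals of lengths at least $2b_0$, contained in $\{|x-x^*|_\infty\le b\}$. Then, with probability at least $1-(3/4)^N\dim E$,
$$\forall f\in E,\quad\|f\|_E\le\exp\big(CNG\log(2b/b_0)\log(2D)\big)\max_{1\le i\le N}|\mathcal A(Y_i)f|,$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\Lambda=C\log(2b/b_0)\log(2D)\ge1$ be the constant of Lemma \ref{median}. Given a subspace $W\subset E$ and $x\in\R^D$, let $W(x)\subset W$ be spanned by the singular vectors of $\mathcal A(x)|_W$ whose singular values are smaller than $e^{-2G\Lambda}$. This spectral subspace depends measurably on $(W,x)$, and
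\begin{equation}\label{distW}
\forall f\in W,\quad\dist(f,W(x))\le e^{2G\Lambda}|\mathcal A(x)f|.
\end{equation}

Fix $W$, of dimension $d\ge1$. Let $U$ be an isometry from $W$ into $\CC^{D'}$ with range $\mathcal A(x^*)W$, and consider the entire function
$$F(z)=\det\big(U^*\mathcal A(z)|_W\big).$$
Its modulus is at most the product of the singular values of $\mathcal A(z)|_W$, with equality at $x^*$. Hence $|F|\le1$ when $|\Im z|_\infty\le8b$, and $|F(x^*)|\ge e^{-dG}$. By Lemma \ref{median}, we have $|F(Y_i)|\ge e^{-dG\Lambda}$ with probability at least $1/2$. All the singular values are at most $1$, so $\dim W(Y_i)\le d/2$ on this event. Therefore
$$\mathbb E\dim W(Y_i)\le\tfrac34\dim W.$$

Define $W_0=E$ and $W_i=W_{i-1}(Y_i)$. Since $Y_i$ is independent of $W_{i-1}$, we get $\mathbb E\dim W_N\le(3/4)^N\dim E$. Thus $W_N=\{0\}$ with the announced probability. Let $f\in E$ and $d_i=\dist(f,W_i)$. Applying \eqref{distW} to the projection of $f$ on $W_{i-1}$, we obtain
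$$d_i\le d_{i-1}+e^{2G\Lambda}\big(|\mathcal A(Y_i)f|+d_{i-1}\big).$$
As $d_0=0$, and $d_N=\|f\|_E$ when $W_N=\{0\}$, the lemma follows.
\end{proof}

\subsection{Almost sure null-controllability}

Let us prove Theorem \ref{T3} $(i)$. We keep the notations of Subsection \ref{model}, with $\eta$ so small that
\begin{equation}\label{eta}
(n-1)a<n(\delta_*-\eta-\delta).
\end{equation}
By \eqref{weyl}, there is an integer $N\le C\log R$ such that $(3/4)^N\dim\E_\lambda\le1/\lambda$.

Tile $\R^n$ by half-open cubes of side $A$, and consider a tile which meets $\mathcal G$. It contains at most $(R^a+1)^{n-1}$ points of $\mathcal G$. It also contains $c(A/R^\delta)^n$ disjoint balls of radius $CR^\delta$. By \eqref{thick}, if this last constant $C$ is large enough, each of these balls contains a unit cube $\mathcal Q_j$ such that
\begin{equation}\label{good}
\Leb(\omega\cap\mathcal Q_j)\ge\gamma=e^{-C_4R^a}.
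\end{equation}
By \eqref{eta}, we have $N(R^a+1)^{n-1}\le c(A/R^\delta)^n$ for large $\lambda$. We can thus choose an injective map $(x,i)\mapsto j(x,i)$ on $\mathcal G\times\{1,\dots,N\}$, such that $\mathcal Q_{j(x,i)}$ satisfies \eqref{good} and lies in the same tile as $x$. Since $1/(2r)$ is an integer, each cube satisfying \eqref{good} contains a cube $c_j+[-r,r)^n$ in which $\omega$ has measure at least $\gamma(2r)^n$. All these choices are deterministic.

We apply Lemma \ref{random} with $E=\E_\lambda$, $D=n\,\#\mathcal G\le R^C$, $b=2A$, $b_0=R^{-C}$, and
$$x^*=(x)_{x\in\mathcal G},\qquad Y_i=\big(c_{j(x,i)}+X_{j(x,i)}\big)_{x\in\mathcal G},\qquad\mathcal A\big((z_x)_{x\in\mathcal G}\big)f=R^{-C_5J}\big(\mathcal T(z_x)f\big)_{x\in\mathcal G}.$$
The $Y_i$ are independent and uniformly distributed in boxes, because the map $j$ is injective. The upper bound on $\mathcal A$ follows from \eqref{B2} if $C_5$ is large, since $A=o(R)$ and $KA\le J$. The lower bound at $x^*$ is Lemma \ref{grid}, with $G=CJ\log R$.

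Moreover, Lemma \ref{jets} applies at each point $c_{j(x,i)}+X_{j(x,i)}$, with a set $S\subset\omega_X$. We conclude that, with probability at least $1-1/\lambda$,
$$\forall f\in\E_\lambda,\quad\|f\|\le e^{CJ\log^4R}\Big(r^{-q-n}\max_{l\le J}\|H^lf\|_{L^2(\omega_X)}+r^q\|f\|\Big).$$
By \eqref{sizes}, the last term can be absorbed by the left-hand side. What remains implies \eqref{K} for $\omega_X$, with $s'=s-\eta/(8k)$. By the Borel-Cantelli lemma, this holds almost surely for all large $\lambda=2^i$. Lemma \ref{kalman} ends the proof.

\begin{rk}\label{slabs}
Let $0<a<p$ and $\omega=\{x\in\R^n:\dist(x_n,\Z)<e^{-\langle x\rangle^a}\}$. This set contains the cubes $x+[-r,r]^n$ for $x\in\mathcal G$. Lemmas \ref{kalman}, \ref{grid} and \ref{jets} directly give $T_*(\omega)=0$, with no randomness and no further condition on $a$. Thin slabs can thus be control supports when small balls with the same exponent $a$ are not.
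\end{rk}

\subsection{Lack of null-controllability}

Let $\omega$ be $(\delta,a)$-sparse, with centers $x_j$. Let $0<\eta<1/2$ be small, and set
$$\nu_0=\big\lfloor RK/\sqrt{\log R}\big\rfloor,\qquad\nu_1=\big\lfloor R^{p-a+2a\eta}\big\rfloor,\qquad\mathcal X=\big\{x_j:R^{1-\eta}\le|x_j|\le R^{1+\eta}\big\}.$$
We say that a function is \textit{flat} if its derivatives of order less than $\nu_0$ vanish at the origin, and its derivatives of order less than $\nu_1$ vanish on $\mathcal X$. The second condition is void when $\nu_1=0$.

\begin{lem}\label{flat}
Every flat function $g\in\E_\lambda$ satisfies $\|g\|_{L^2(\omega)}\le e^{-cR^p\sqrt{\log R}}\|g\|$.
\end{lem}

\begin{proof}
Let $\|g\|=1$. Suppose that $g$ vanishes to order $\nu$ at $x_0$, with $1\le\nu\le RK$. By \eqref{B2} and Schwarz' lemma on complex discs of radius $\nu/K$,
$$|g(x)|\le R^C\big(e^{M_0}K|x-x_0|/\nu\big)^\nu,\qquad|x-x_0|\le\nu/K.$$
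We distinguish three families of balls in the covering of $\omega$. Those with $|x_j|<R^{1-\eta}$ lie in $B(0,2R^{1-\eta})$, where $|g|\le R^{C-\eta\nu_0/2}$. Those centered on $\mathcal X$ number at most $R^C$ and have radius at most $\varrho=\exp(-cR^{a(1-\eta)})$. On each of them, the $L^2$ norm of $g$ is at most $R^C\varrho^{(\nu_1+1)/2}\le\exp(-cR^{p+a\eta})$. The other balls lie in $\{|x|\ge R^{1+\eta}/2\}$, where \eqref{B4} applies. Since $R^p\le RK=R^{1+k/m}$, the three contributions satisfy the announced bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nospec}]
Flatness amounts to at most $\nu_0^n+CR^{n(1-\delta)(1+\eta)}\nu_1^n$ linear conditions. Recall that $RK=R^{1+p-\delta_*}$. If $\delta+a>\delta_*$ and $\eta$ is small, this number is $o((RK)^n)$. By \eqref{weyl}, the space $\E_\lambda$ contains a nonzero flat function, and Lemma \ref{flat} applies.
\end{proof}

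\begin{proof}[Proof of Theorem \ref{T3} $(ii)$]
Let now $J=\lfloor R^p\log\log R\rfloor$. We look for $f\in\E_\lambda$, orthogonal to $\E_{\lambda/2}$, such that
$$\partial^\beta H^lf(x)=0,\qquad|\beta|<\nu,\quad\beta_n<2m,\quad0\le l\le J+\nu,$$
both for $(x,\nu)=(0,\nu_0)$ and for $x\in\mathcal X$, $\nu=\nu_1$. The number of these conditions is at most
$$C\nu_0^{n-1}(J+\nu_0)+CR^{n(1-\delta)(1+\eta)}\nu_1^{n-1}(J+\nu_1).$$
The first term is $o((RK)^n)$ because $n\ge2$. The second one vanishes if $a>p$ and $\eta$ is small. In any case, it is bounded by $R^{n(1+p-\delta)-(n-1)a+C\eta}$, which is $o((RK)^n)$ if $\delta+\frac{n-1}na>\delta_*$ and $\eta$ is small. By \eqref{weyl}, there is a solution with $\|f\|=1$. By Lemma \ref{cauchy}, the function $\mathsf P(H)f$ is flat for every polynomial $\mathsf P$ of degree at most $J$.

Let $t\ge0$. Since $s\le1$, the function $\mu\mapsto e^{-t\mu^s}$ is holomorphic and bounded by $1$ on the disc $|\mu-3\lambda/4|\le\lambda/2$. Its Taylor polynomial of degree $J$ at $3\lambda/4$ therefore approximates it within $2^{-J}$ on $[\lambda/2,\lambda]$. Lemma \ref{flat} gives
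$$\forall t\ge0,\quad\|e^{-tH^s}f\|_{L^2(\omega)}\le2e^{-cR^p\sqrt{\log R}}+2^{-J}.$$
On the other hand, $\|e^{-TH^s}f\|\ge e^{-TR^p}$. Letting $\lambda\to+\infty$, we see that \eqref{obs} fails for every $T>0$.
\end{proof}

\section{Agmon estimates}\label{agmon}

\subsection{Measurable potentials on the real line}

We prove Proposition \ref{decay} by conjugation with exponential weights, as in \cite{Al}. Since $V$ is only measurable, we work with quadratic forms, following Davies \cite{Da}. As $\lambda_0>0$, we have $\|f\|_{H^m}^2+\|\langle x\rangle^kf\|^2\le C\q(f)$. On an interval $I$ of length $1/b$, the usual interpolation inequality reads
$$b^{2(m-j)}\|f^{(j)}\|^2_{L^2(I)}\le C\big(\|f^{(m)}\|^2_{L^2(I)}+b^{2m}\|f\|^2_{L^2(I)}\big),\qquad0\le j\le m.$$
Cutting each $[i,i+1]$ into $\lceil\langle i\rangle^{k/m}\rceil$ equal intervals and summing, we get
\begin{equation}\label{interp}
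\big\|\langle x\rangle^{(m-j)k/m}f^{(j)}\big\|^2\le C\q(f),\qquad0\le j\le m.
\end{equation}
Let $0<\eta\le1$ be a small constant. Consider a smooth real function $\varphi$ such that $\varphi'$ has compact support and
\begin{equation}\label{weight}
|\varphi^{(j)}(x)|\le\eta\langle x\rangle^{k/m},\qquad1\le j\le m.
\end{equation}
Then $e^{\pm\varphi}\partial^me^{\mp\varphi}=\partial^m+\sum_{j<m}b_j^\pm\partial^j$, with $|b_j^\pm|\le C\eta\langle x\rangle^{(m-j)k/m}$. By \eqref{interp}, on the form domain,
\begin{equation}\label{twist}
\big|\q(e^{-\varphi}v,e^\varphi w)-\q(v,w)\big|\le C\eta\,\q(v)^{1/2}\q(w)^{1/2}.
\end{equation}
We fix a smooth function $0\le\chi\le1$, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$.

\begin{proof}[Proof of Proposition \ref{decay} $(i)$]
The function $\varphi(x)=cR^{1+k/m}\chi(x/R)$ satisfies \eqref{weight} if $c$ is small. Let $\lambda=\frac14c_V(R/2)^{2k}$. For $\lambda_j\le\lambda$, set $v=e^\varphi\psi_j$. We have $\q(e^{-\varphi}v,e^\varphi v)=\lambda_j\|v\|^2$. For $\eta$ small, \eqref{twist} gives
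$$2\lambda\|v\|^2_{L^2(|x|\ge R/2)}\le\tfrac12\q(v)\le\lambda\|v\|^2\le\lambda\big(\|v\|^2_{L^2(|x|\ge R/2)}+1\big).$$
Hence $\|\psi_j\|_{L^2(|x|\ge R)}\le e^{-cR^{1+k/m}}$. The Sobolev embedding shows that $\sum_{\lambda_j\le\lambda}|\psi_j(x)|^2\le C\lambda$. Integrating over $[-R,R]$, we deduce that $\dim\E_\lambda\le CR\lambda$. Decreasing $c$, the restriction of $\one_{|x|\ge R}$ to $\E_\lambda$ thus has norm at most $Ce^{-cR^{1+k/m}}$. On the orthogonal complement of $\E_\lambda$, the operator $e^{-tH^s}$ has norm at most $e^{-t\lambda^s}$. This bounds $\one_{|x|\ge R}e^{-tH^s}$, and we take the adjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay} $(ii)$]
The function $\varphi(x)=c\varrho|y|^{k/m}\chi((x-y)/\varrho)$ satisfies \eqref{weight} if $c$ is small, and $e^\varphi g=g$. Let $\Gamma$ be the boundary of the region $\{|z|>\lambda_0/2,\ |\arg z|<\min(1,1/s)\}$. For $z\in\Gamma$ and $\mu\ge\lambda_0$, we have $\mu+|z|\le C|\mu-z|$ and $\Re z^s\ge\frac12|z|^s$.

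Let $z\in\Gamma$ and $v=e^\varphi(H-z)^{-1}g$. For $w$ in the form domain, we have $\q(e^{-\varphi}v,e^\varphi w)-z\langle v,w\rangle=\langle g,w\rangle$. Choose $w=(H+|z|)(H-\bar z)^{-1}v$, so that $\|w\|\le C\|v\|$ and $\q(w)\le C\q(v)$. By \eqref{twist},
$$\q(v)+|z|\|v\|^2=\q(v,w)-z\langle v,w\rangle\le C\|g\|\|v\|+C\eta\,\q(v).$$
For $\eta$ small, this gives $\|v\|\le C\|g\|/|z|$. Representing $e^{-tH^s}$ by Cauchy's integral over $\Gamma$, we obtain
$$\|e^\varphi e^{-tH^s}g\|\le C\|g\|\int_\Gamma e^{-t|z|^s/2}\frac{|\mathrm dz|}{|z|}\le C\log(2+1/t)\|g\|.$$
Since $\varphi=c\varrho|y|^{k/m}$ on $\{|x-y|\ge\varrho\}$, the result follows.
\end{proof}

\subsection{Spectral subspaces of Shubin operators}

We prove Proposition \ref{loc}. Theorem 2.1 in \cite{Al} implies that, for some $0<c<1$ and $C>0$, the eigenfunctions of $H_{k,m}$ satisfy
$$\big\|e^{c|x|^{1+k/m}}\psi_j\big\|+\big\|e^{c|D_x|^{1+m/k}}\psi_j\big\|\le Ce^{C\lambda_j^{s_{cr}}}.$$
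Since $\lambda^{s_{cr}}=RK$, it follows from \eqref{weyl} that, for $f\in\E_\lambda$ with $\|f\|\le1$,
\begin{equation}\label{GS}
\big\|e^{c|x|^{1+k/m}}f\big\|+\big\|e^{c|D_x|^{1+m/k}}f\big\|\le e^{CRK}.
\end{equation}
Notice that $RK=R^{1+k/m}=K^{1+m/k}$. Estimate \eqref{B4} is then immediate for $M_0$ large.

Let $|\xi|=Kv$ with $v\ge1$, $|y|\le R$ and $|\beta|\le RK/\log R$. Then
$$|\xi|^{|\beta|}e^{|y||\xi|-c|\xi|^{1+m/k}}\le e^{RK(Cv-cv^{1+m/k})}.$$
For $M_0$ large, Fourier inversion, the Cauchy-Schwarz inequality and \eqref{GS} give \eqref{B1}. Estimate \eqref{B2} for $\Pi f$ follows from Fourier inversion, and it holds for $f$ by \eqref{B1}.

Finally, by Lemma 7.2 in \cite{Al}, the bound \eqref{GS} implies that, for all multi-indices $\beta,\gamma$,
$$\|x^\gamma\partial^\beta f\|\le C^{|\gamma|+|\beta|}(\gamma!)^{\frac m{k+m}}(\beta!)^{\frac k{k+m}}e^{CRK}.$$
Take $x^\gamma=x_i^{\lceil RK\rceil}$ for $1\le i\le n$, and $|\beta|\le n+RK/\log R$. The right-hand side is at most $(CR)^{\lceil RK\rceil}$. Hence $\|\partial^\beta f\|_{L^2(|x|\ge M_0R-1)}\le(C/M_0)^{\lceil RK\rceil}$. For $M_0$ large, the Sobolev embedding on unit balls gives \eqref{B3}.

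\section{A pointwise observability estimate}\label{pointwise}

This section contains the proof of Proposition \ref{key}. We set $d=2m$. The constants depend only on $m$ and $s$, except those denoted by $C_t$, which may also depend on $\zeta_0$ and $t$.

We first choose an interval whose endpoints are quantitative density points of $\omega$. Let $\gamma=\sigma/(2L)\le1/2$, and let $x_-$ minimize on $[y-L,y]$ the function
$$x\mapsto\Leb(\omega\cap[y-L,x])-\gamma(x-y+L).$$
This function is $1$-Lipschitz, nonpositive at $x_-$, and at least $\sigma/2\ge\gamma$ at $y$. Thus $x_-\le y-\gamma$. Choosing $x_+\in[y+\gamma,y+L]$ symmetrically, we get by minimality
\begin{equation}\label{density}
\forall r\in[0,\gamma],\quad\Leb(\omega\cap[x_-,x_-+r])\ge\gamma r,\quad\Leb(\omega\cap[x_+-r,x_+])\ge\gamma r.
\end{equation}
Set $I=[x_-,x_+]$, $\ell=x_+-x_-\le2L$ and $\mathcal H=L^2(\omega\cap I)$. For $\Re\zeta>0$, let $\mathcal S_\zeta$ be the $d$-dimensional space of solutions on $I$ of
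\begin{equation}\label{ode}
(-1)^m\phi^{(d)}+V\phi=\zeta^{1/s}\phi,
\end{equation}
where powers of $\zeta$ are principal values. For nonnegative quantities $X$ and $X'$, we write
$$X\preccurlyeq X'\quad\text{when}\quad X\le\big(\gamma^{-1}e^{\kappa L}|1+\zeta|\big)^CX',$$
and $X\approx X'$ when $X\preccurlyeq X'\preccurlyeq X$.

Let $\Phi_0(\zeta),\dots,\Phi_{d-1}(\zeta)$ be the basis of $\mathcal S_\zeta$ such that $\Phi_l^{(j)}(x_-)$ equals $1$ if $j=l$ and $0$ otherwise, for $0\le j<d$. It depends holomorphically on $\zeta$. We consider
$$F(\zeta)=\Phi_0(\zeta)\wedge\dots\wedge\Phi_{d-1}(\zeta)\in{\textstyle\bigwedge^d}\mathcal H,$$
the squared norm of an exterior product being the Gram determinant of its factors.

\begin{lem}\label{gram}
Let $\zeta=|\zeta|e^{i\vartheta}$, with $|\zeta|>0$ and $|\vartheta|<\pi/2$. Then
\begin{equation}\label{eval}
\forall\phi\in\mathcal S_\zeta,\quad|\phi(y)|\preccurlyeq\|\phi\|_{\mathcal H},
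\end{equation}
and
\begin{equation}\label{det}
\|F(\zeta)\|\approx e^{\ell|\zeta|^\alpha\Sigma(\vartheta)},\qquad\text{where}\quad\Sigma(\vartheta)=\frac12\sum_{l=0}^{d-1}\Big|\sin\Big(\alpha\vartheta+\frac{2\pi l}d\Big)\Big|.
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: reduction to a system.} Let $z=\zeta^\alpha$, so that $z^d=\zeta^{1/s}$, and let $\rho=|z|+\kappa$. Notice that $1\le\rho\preccurlyeq1$. For $\phi\in\mathcal S_\zeta$, the vector $Y=(\rho^{-j}\phi^{(j)})_{0\le j<d}$ solves a linear system. Its matrix has entries $\rho$ on the superdiagonal, $(-1)^m(z^d-V)\rho^{1-d}$ in the lower left corner, and zero elsewhere. Let $A_0$ be the matrix obtained by replacing $\rho$ by $|z|$ and $V$ by $0$. Then
$$Y'=(A_0+P(x))Y,\qquad\|P(x)\|\le b:=d\kappa.$$
Indeed, $P$ has at most one nonzero entry in each row and column. Its superdiagonal entries equal $\kappa$, and its corner entry is bounded by $|z|(1-(|z|/\rho)^{d-1})+\kappa\le d\kappa$.

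The matrix $A_0/|z|$ is unitary, and the eigenvalues of $A_0$ are $\nu_l=ize^{2i\pi l/d}$. Their sum is zero, so that
\begin{equation}\label{sumnu}
\sum_l\max(\Re\nu_l,0)=|\zeta|^\alpha\Sigma(\vartheta).
\end{equation}
Choose $\nu_*\in[0,8(d+1)b]$ at distance at least $4b$ from all the $\Re\nu_l$. Let $\Pi_\pm$ be the orthogonal spectral projection of $A_0$ associated with the eigenvalues such that $\pm(\Re\nu_l-\nu_*)>0$. We consider the boundary data
$$\mathcal B\phi=\Pi_-Y(x_-)+\Pi_+Y(x_+)\in\CC^d.$$

\textit{Step 2: the boundary data control the solution.} Set $Z=e^{-\nu_*(x-x_-)}Y$ and $Z_\pm=\Pi_\pm Z$. We have
$$\pm(|Z_\pm|^2)'\ge8b|Z_\pm|^2\pm2\Re\langle PZ,Z_\pm\rangle.$$
Since $|Z_+-Z_-|=|Z|$, this gives
\begin{equation}\label{cone}
\big(|Z_+|^2-|Z_-|^2\big)'\ge6b|Z|^2,\qquad\pm(|Z_\pm|^2)'\ge-2b|Z|^2.
\end{equation}
Let $\mu=|Z_-(x_-)|^2+|Z_+(x_+)|^2\le|\mathcal B\phi|^2$. Integrating the first inequality, we find $6b\int_I|Z|^2\le\mu$. The other two then give $|Z(x)|^2\le\mu+2b\int_I|Z|^2\le2\mu$ on $I$. As $\nu_*\ell\le C\kappa L$, we obtain
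\begin{equation}\label{sup}
\sup_I|Y|\preccurlyeq|\mathcal B\phi|.
\end{equation}

\textit{Step 3: the observation controls the boundary data.} Let $0<r\le\min(\gamma,1/\rho)$, and let $\mathsf P$ be the Taylor polynomial of $\phi$ at $x_-$, of degree $d-1$. On $[x_-,x_-+r]$, Gronwall's lemma gives $|Y|\le C|Y(x_-)|$, whence $|\phi-\mathsf P|\le C(\rho r)^d|Y(x_-)|$ by \eqref{ode}. By equivalence of norms on polynomials of degree less than $d$, the supremum of $|\mathsf P|$ on this interval is at least $c(\rho r)^{d-1}|Y(x_-)|$. It follows from \eqref{density} and the Remez inequality \eqref{remez} that
$$(\rho r)^{d-1}|Y(x_-)|\le C\gamma^{1-d}\Big((\gamma r)^{-1/2}\|\phi\|_{\mathcal H}+(\rho r)^d|Y(x_-)|\Big).$$
We take $r=c\gamma^{d-1}/\rho$ with $c$ small, and absorb the last term. This gives $|Y(x_-)|\preccurlyeq\|\phi\|_{\mathcal H}$, and the same holds at $x_+$. Together with \eqref{sup}, this proves \eqref{eval} and
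\begin{equation}\label{equiv}
\forall\phi\in\mathcal S_\zeta,\quad\|\phi\|_{\mathcal H}\approx|\mathcal B\phi|.
\end{equation}

\textit{Step 4: the determinant.} By \eqref{equiv}, $\|F(\zeta)\|\approx|\det(\mathcal B\Phi_0,\dots,\mathcal B\Phi_{d-1})|$. Up to a fixed power of $\rho$, this is the modulus of the determinant of the map $Y(x_-)\mapsto\mathcal B\phi$. That map is block triangular with respect to $\Ran\Pi_-\oplus\Ran\Pi_+$. Its diagonal blocks are the identity and $W(x_+)$, where
$$W(x):Y(x_-)\in\Ran\Pi_+\longmapsto\Pi_+Y(x)\in\Ran\Pi_+.$$
If $\Pi_-Y(x_-)=0$, then $|\Pi_-Y|\le|\Pi_+Y|$ on $I$ by \eqref{cone}. Hence $W(x)$ is invertible, and $W'=(A_0+P_1(x))W$ on $\Ran\Pi_+$, with $\|P_1\|\le2b$. Liouville's formula gives
$$\Big|\log|\det W(x_+)|-\ell\sum_{\Re\nu_l>\nu_*}\Re\nu_l\Big|\le2db\ell,$$
with the convention $\det W=1$ if $\Pi_+=0$. The sum differs from \eqref{sumnu} by at most $d\nu_*\le C\kappa$. This proves \eqref{det}.
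\end{proof}

We can now end the proof of Proposition \ref{key}. The first step is to remove the growth of $F$ along the imaginary axis. Since $\alpha<1$, we may define $c_*=\Sigma(\pi/2)/\cos(\alpha\pi/2)$. The function $\Sigma$ is even and Lipschitz. Thus $\Sigma(\vartheta)-c_*\cos(\alpha\vartheta)$ vanishes at $\pm\pi/2$, and its modulus is at most $C\cos\vartheta$. It follows that
$$\big||\zeta|^\alpha\Sigma(\vartheta)-c_*\Re(\zeta^\alpha)\big|\le C|\zeta|^\alpha\cos\vartheta\le C(\Re\zeta)^\alpha.$$
Moreover, by Young's inequality,
$$C\ell(\Re\zeta)^\alpha\le\frac t7\Re\zeta+C'\big(Lt^{-\alpha}\big)^{\frac1{1-\alpha}}.$$
Set $\widetilde F(\zeta)=e^{-c_*\ell\zeta^\alpha}F(\zeta)$. By Lemma \ref{gram}, there is an integer $N_0$, depending only on $m$ and $s$, such that the weight
$$w(\zeta)=M|1+\zeta|^{N_0}e^{t\Re\zeta/7},\qquad M=\gamma^{-N_0}\exp\Big(N_0\kappa L+N_0\big(Lt^{-\alpha}\big)^{\frac1{1-\alpha}}\Big),$$
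satisfies, for $\Re\zeta>0$ and $\phi\in\mathcal S_\zeta$,
$$w(\zeta)^{-1}\le\|\widetilde F(\zeta)\|\le w(\zeta),\qquad|\phi(y)|\le w(\zeta)\|\phi\|_{\mathcal H}.$$
Lemma \ref{bezout} provides linear forms $G(\zeta)$ on $\bigwedge^d\mathcal H$, holomorphic for $\Re\zeta>\zeta_0$, such that
$$G(\zeta)\widetilde F(\zeta)=1,\qquad\|G(\zeta)\|\le C_t|1+\zeta|^2w(\zeta)^5.$$

We then apply Cramer's rule. Consider the holomorphic function
$$E(\zeta)=e^{-c_*\ell\zeta^\alpha}\sum_{l=0}^{d-1}(-1)^l\,\Phi_l(y)\ \Phi_0\wedge\dots\wedge\widehat{\Phi_l}\wedge\dots\wedge\Phi_{d-1}\in{\textstyle\bigwedge^{d-1}}\mathcal H,$$
where the hat marks an omitted factor. It satisfies $\phi\wedge E(\zeta)=\phi(y)\widetilde F(\zeta)$ for $\phi\in\mathcal S_\zeta$. It is the contraction of $\widetilde F(\zeta)$ with the linear form $\phi\mapsto\phi(y)$ on $\mathcal S_\zeta\subset\mathcal H$. Computing this contraction in an orthonormal basis of $\mathcal S_\zeta$, we see that $\|E(\zeta)\|\le w(\zeta)^2$. The formula $B(\zeta)f=G(\zeta)(f\wedge E(\zeta))$ thus defines a holomorphic family of linear forms on $\mathcal H$ such that
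\begin{equation}\label{reconstruction}
\forall\phi\in\mathcal S_\zeta,\quad B(\zeta)\phi=\phi(y),\qquad\text{and}\qquad\|B(\zeta)\|\le C_tM^7|1+\zeta|^{7N_0+2}e^{t\Re\zeta}.
\end{equation}

Let $N=7N_0+3$. The function $(1+\zeta)^{-N}e^{-t\zeta}B(\zeta)$ belongs to the Hardy space of the half-plane $\Re\zeta>\zeta_0$, with values in the Hilbert space $\mathcal H^*$. By the Paley-Wiener theorem,
$$(1+\zeta)^{-N}e^{-t\zeta}B(\zeta)=\int_0^{+\infty}e^{-r\zeta}\mathcal K(r)\dd r,\qquad\int_0^{+\infty}e^{-2\zeta_0r}\|\mathcal K(r)\|_{\mathcal H^*}^2\dd r\le C_tM^{14}.$$
The restriction of $\psi_j$ to $I$ belongs to $\mathcal S_\zeta$ for $\zeta=\lambda_j^s>\zeta_0$. By \eqref{reconstruction} and linearity, for all $g\in\E_\infty$,
$$\big((1+H^s)^{-N}e^{-tH^s}g\big)(y)=\int_0^{+\infty}\mathcal K(r)\big((e^{-rH^s}g)|_{\omega\cap I}\big)\dd r.$$
The Cauchy-Schwarz inequality bounds this quantity by $C_tM^7\Obs(g)$. Since $\gamma^{-1}\le2e^{\kappa L}/\sigma$, Proposition \ref{key} is proved.

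\section{Appendix}\label{appendix}

\subsection{Remez type inequalities}

Let $\mathcal Q\subset\R^n$ be a cube, $S\subset\mathcal Q$ a set of positive measure and $\mathsf P$ a polynomial of degree at most $\nu$. The inequality of Remez and Brudnyi-Ganzburg \cite{BG} states that
$$\sup_{\mathcal Q}|\mathsf P|\le\bigg(\frac{4n\Leb(\mathcal Q)}{\Leb(S)}\bigg)^\nu\sup_S|\mathsf P|.$$
Assume that $\Leb(S)\ge\gamma\Leb(\mathcal Q)$, and let $g$ be continuous on $\mathcal Q$. We have $|g|^2\le2\|g\|_{L^2(S)}^2/\Leb(S)$ on at least half of $S$. Applying the inequality to this subset, we get
\begin{equation}\label{remez}
\sup_{\mathcal Q}|\mathsf P|\le\Big(\frac{8n}\gamma\Big)^\nu\bigg(\Big(\frac2{\gamma\Leb(\mathcal Q)}\Big)^{1/2}\|g\|_{L^2(S)}+\sup_{\mathcal Q}|g-\mathsf P|\bigg).
\end{equation}

We also use the following consequence of \cite{Ko} (Lemma 1). There is an absolute constant $C$ such that, if $\Phi$ is entire, $|\Phi|\le1$ on $\{|z|\le4\}$ and $|\Phi(0)|\ge e^{-G}$, then every set $S\subset[0,1]$ of positive measure satisfies
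\begin{equation}\label{kov}
\sup_S|\Phi|\ge\big(\Leb(S)/2\big)^{CG}.
\end{equation}
Combined with the ray argument of \cite{BG}, it gives a version in many variables in which the dimension enters only through a logarithm.

\begin{lem}\label{median}
Let $F$ be entire on $\CC^D$, $x^*\in\R^D$, $G>0$ and $0<b_0\le b$. Assume that $|F(z)|\le1$ for $|\Im z|_\infty\le8b$, and that $|F(x^*)|\ge e^{-G}$. Let $\mathcal Q\subset\{|x-x^*|_\infty\le b\}$ be a product of closed intervals of lengths at least $2b_0$. Then $|F|\ge e^{-G\Lambda}$ on at least half of the volume of $\mathcal Q$, where $\Lambda=C\log(2b/b_0)\log(2D)$ and $C$ is an absolute constant.
\end{lem}

\begin{proof}
Parametrize by $[0,1]$ the segment from $x^*$ to the center of $\mathcal Q$. The points with parameter in $[1-b_0/b,1]$ lie in $\mathcal Q$. By \eqref{kov}, there is $x_1\in\mathcal Q$ such that $|F(x_1)|\ge e^{-G_1}$, with $G_1=CG\log(2b/b_0)$.

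Let $S\subset\mathcal Q$ have at least half of the volume. For a unit vector $e$, let $\varrho(e)$ be the length of the segment $\mathcal Q\cap(x_1+\R_+e)$, and let $\theta(e)$ be the proportion of this segment occupied by $S$. In polar coordinates,
$$\Leb(S)\le\int\theta(e)\varrho(e)^D\dd e,\qquad\Leb(\mathcal Q)=\frac1D\int\varrho(e)^D\dd e.$$
Hence $\theta(e)\ge1/(3D)$ for some $e$ with $\varrho(e)>0$. The corresponding segment has length at most $2b$ for the norm $|\cdot|_\infty$, so that \eqref{kov} applies on it. We obtain $\sup_S|F|\ge(6D)^{-CG_1}$. If the constant in $\Lambda$ is large enough, the set $\{x\in\mathcal Q:|F(x)|<e^{-G\Lambda}\}$ therefore has less than half of the volume.
\end{proof}

\subsection{A Bezout equation in a half-plane}

The next lemma is a vector-valued variant of H\"ormander's theorem on generators of weighted algebras \cite{Ho}. We reproduce his argument in order to make the dependence on $M$ explicit.

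\begin{lem}\label{bezout}
Let $\mathcal X$ be a Hilbert space, $N_0\ge0$ an integer, $\zeta_0,t>0$ and $M\ge1$. Set $w(\zeta)=M|1+\zeta|^{N_0}e^{t\Re\zeta}$. Let $F:\{\Re\zeta>0\}\to\mathcal X$ be holomorphic, with $w^{-1}\le\|F\|\le w$. Then there is a holomorphic function $G:\{\Re\zeta>\zeta_0\}\to\mathcal X^*$ such that
$$G(\zeta)F(\zeta)=1,\qquad\|G(\zeta)\|\le C|1+\zeta|^2w(\zeta)^5,$$
where $C$ depends only on $N_0$, $\zeta_0$ and $t$.
\end{lem}

\begin{proof}
The smooth function $G_0=\langle\cdot,F\rangle/\|F\|^2$ satisfies $G_0F=1$, and hence $(\bar\partial G_0)F=0$. For $\Re\zeta>\zeta_0$, Cauchy's estimate gives $\|F'\|\le Cw$. Thus $\|G_0\|\le w$ and $\|\bar\partial G_0\|\le2\|F'\|/\|F\|^2\le Cw^3$. Consider the antisymmetric bilinear forms
$$\Omega(u,v)=G_0(u)\,\bar\partial G_0(v)-G_0(v)\,\bar\partial G_0(u),\qquad u,v\in\mathcal X.$$
They satisfy $\Omega(F,\cdot)=\bar\partial G_0$ and $\|\Omega\|\le Cw^4$. Let $W(\zeta)=(1+\zeta)^{4N_0+2}e^{4t\zeta}$, and define
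$$U(\zeta)=\frac{W(\zeta)}\pi\int_{\Re z>\zeta_0}\frac{\Omega(z)}{W(z)(\zeta-z)}\dd\!\Leb(z).$$
The integral of $|1+z|^{-2}|\zeta-z|^{-1}$ over the half-plane is bounded uniformly in $\zeta$. This is clear on $\{|z-\zeta|\le1\}$, and follows elsewhere from H\"older's inequality with exponents $3/2$ and $3$. Hence $U$ takes antisymmetric values, $\bar\partial U=\Omega$ on the half-plane, and $\|U\|\le C|1+\zeta|^2w^4$.

Set $G=G_0-U(F,\cdot)$. Then $\bar\partial G=\bar\partial G_0-\Omega(F,\cdot)=0$ and $GF=1-U(F,F)=1$. The bound on $G$ follows from those on $G_0$, $U$ and $F$.
\end{proof}

\end{document}
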